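# Connected cake cutting with envy ratio 2 and additive envy 1/5 in O(n²) queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic protocol that divides a cake into $n$ intervals, one per agent, using $O(n^2)$ Robertson–Webb queries. No agent envies another by more than a factor of $2$, or by more than $1/5$ of her value for the whole cake. The best previous polynomial-time guarantees were $2+\delta$ and $1/4+\delta$, in time polynomial in $n$ and $1/\delta$. The method also gives envy ratio $3$ on every graphical cake. A separate algorithm improves the approximation ratio for Nash social welfare with connected pieces from $3+o(1)$ to $2$.

## 1. Introduction

The cake is $[0,1]$, and each agent $i\in[n]$ has a non-atomic probability measure $v_i$ on it. A *connected allocation* partitions the whole cake into intervals $A_1,\dots,A_n$ and gives $A_i$ to agent $i$. Intervals that share only an endpoint count as disjoint. The allocation has

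- *envy ratio* at most $\alpha$ if $v_i(A_j)\le \alpha\, v_i(A_i)$ for all $i,j$;
- *additive envy* at most $\varepsilon$ if $v_i(A_j)\le v_i(A_i)+\varepsilon$ for all $i,j$.

Its *Nash social welfare* is $\mathrm{NSW}=\left(\prod_i v_i(A_i)\right)^{1/n}$.

The Robertson–Webb model has two kinds of query. An evaluation query returns $v_i([x,y])$. A cut query, given $x$ and $\tau\le v_i([x,1])$, returns a point $y$ with $v_i([x,y])=\tau$.

### Previous results

Envy-free connected allocations always exist [11], but for $n\ge 3$ no finite protocol finds one [12]. Achieving inverse-polynomial additive envy is PPAD-complete [7]. The table shows the polynomial-time guarantees for arbitrary $n$ and arbitrary valuations.

| | Envy ratio | Additive envy | Running time |
|---|---|---|---|
| Arunachaleswaran, Barman, Kumar, Rathi [1] | $2+\delta$ | $1/3+\delta$ | $\mathrm{poly}(n,1/\delta)$ |
| Goldberg, Hollender, Suksompong [6] | unbounded | $1/3$ | $\mathrm{poly}(n)$ |
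| Barman, Kulkarni [2] | $2+\delta$ | $1/4+\delta$ | $\mathrm{poly}(n,1/\delta)$ |
| **This paper** | $\mathbf{2}$ | $\mathbf{1/5}$ | $O(n^2\log n)$ |

Papers from October and November 2026 [7, 8] still report $1/4+o(1)$ as the latest additive bound for arbitrary $n$. For Nash social welfare, the best ratio I know of is $3+5/n$ [1, Theorem 4].

### New results

**Theorem 1 (main result).** A deterministic protocol with $O(n^2)$ queries and $O(n^2\log n)$ arithmetic operations finds a connected allocation such that, for all $i,j$,
$$v_i(A_j)\;\le\; v_i(A_i)+\min\{v_i(A_i),\,1/5\}.$$
Thus the envy ratio is at most $2$ and the additive envy is at most $1/5$. For rational piecewise-constant densities, the protocol runs in time polynomial in the input length.

This strengthens the main theorem of [1] and both guarantees of [2]. It lowers the additive constant, removes the error term from the ratio, and needs no accuracy parameter.

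**Theorem 2.** If the cake is an arbitrary connected graph, a connected allocation with envy ratio at most $3$ exists. It can be found with a number of queries and arithmetic operations polynomial in $n$ and the size of the graph.

Yuen and Suksompong [13] obtained ratio $3+\delta$ for stars. For general graphs they obtained a constant ratio only under identical valuations.

**Theorem 3.** For rational piecewise-constant densities, a deterministic polynomial-time algorithm finds a connected allocation whose Nash social welfare is at least half the maximum over connected allocations.

Two limits should be stated. I do not obtain an envy ratio strictly below $2$. Also, Theorems 1 and 3 use different algorithms, whereas [1] obtains its envy and welfare bounds from a single allocation. By [1, Theorem 5(i)], the allocation of Theorem 1 is itself a $4$-approximation to the Nash social welfare.

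### Approach and credit

The algorithms of [1, 2] grow a partial allocation and finally attach the unallocated gaps to neighbouring pieces. We instead keep the whole cake allocated and add the agents one at a time. Each addition reassigns some pieces and splits one, and no cut is ever moved or removed.

An agent who receives half of her favourite piece has additive envy at most half the value of her *second* favourite piece. We therefore start from a partition in which every agent values at most one piece above $2/5$, and we preserve this property.

The starting partition comes from a moving-knife sweep in the style of Dubins and Spanier [4]. Goldberg, Hollender and Suksompong [6] use such a sweep with threshold $1/3$. The reassignment follows an alternating path, as in bipartite matching, and the split is a variant of cut-and-choose.

## 2. The protocol

A *configuration* is a partition of the cake into intervals, called *cells*, in which every cell has one *owner* and no agent owns two cells. An agent who owns no cell is *waiting*.

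### Phase 1: sweep

Set $x=0$, with all agents waiting. While some waiting agent $i$ has $v_i([x,1])>2/5$, do the following.

1. Each such agent marks a point $y_i$ with $v_i([x,y_i])=2/5$.
2. An agent with the leftmost mark $y$ receives $[x,y]$ and stops waiting. Set $x=y$.

The loop runs at least once. Let $E_1,\dots,E_t$ be the intervals it produces, let $p_1,\dots,p_t$ be their recipients, and let $L=[x,1]$ be the leftover. The initial configuration has cells
$$E_1,\ \dots,\ E_{t-1},\ E_t\cup L,$$
owned by $p_1,\dots,p_t$ respectively.

### Phase 2: insertions

While some agent is waiting, perform the following *insertion*.

1. For every agent $i$, fix a cell $f(i)$ of maximum $v_i$-value, her *favourite*. These choices stay fixed throughout the insertion. Let $a$ be a waiting agent.
2. Let $b$ be the current owner of $f(a)$. If $f(b)\ne f(a)$, then $a$ *displaces* $b$: give $f(a)$ to $a$, set $a:=b$, and repeat this step.
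3. Now $f(a)=f(b)$; call this cell $F$. The owner $b$ cuts $F$ into two intervals so that the left one has $v_b$-value
$$\min\{v_b(F)/2,\ 2/5\}.$$
Agent $a$ takes a part that she weakly prefers, and $b$ takes the other.

When nobody is waiting, output the configuration.

## 3. Proof of Theorem 1

**Lemma 4.** An insertion into a configuration with $m$ cells makes at most $m$ displacements. It produces a configuration with $m+1$ cells, by splitting one cell $F$. Moreover:

- (a) an agent who owns her favourite is never displaced;
- (b) afterwards, every owner other than the two who split $F$ holds either the cell she held before the insertion or her favourite.

*Proof.* Step 2 displaces $b$ only when the cell she owns is not $f(b)$, which gives (a). Each displacement therefore increases by one the number of cells that are their owner's favourite. Hence there are at most $m$ displacements.

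Every cell has an owner throughout Step 2, and each displaced agent obtains a cell in the next displacement or in Step 3. Since $F$ is the favourite of $b$, we have $v_b(F)\ge 1/m>0$, so the cut lies in the interior of $F$. Finally, an agent who moves in Step 2 moves to her favourite, which gives (b). ∎

Call a cell $C$ *heavy for $i$* if $v_i(C)>2/5$. Call the owner $i$ of a cell $A$ *content* if
$$v_i(C)\le v_i(A)+\min\{v_i(A),1/5\}\qquad\text{for every cell } C.$$
If $v_i(A)\ge 2/5$, then every other cell is worth at most $3/5$ to $i$. Hence:

$$\text{an owner whose cell is worth at least } 2/5 \text{ to her is content.}\tag{1}$$

We prove that three invariants hold after Phase 1 and after every insertion.

- **(I1)** Every owner is content.
- **(I2)** For every agent, waiting or not, at most one cell is heavy.
- **(I3)** For every agent $i$ and cell $C$, if $v_i(C)>4/5$ then $i$ owns $C$.

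**Lemma 5.** The invariants hold after Phase 1.

*Proof.* Every owner has value at least $2/5$, so (I1) follows from (1).

Suppose that agent $i$ was waiting at the start of the round that produced $E_s$. Either she valued the whole remaining cake at most $2/5$, or her mark was at or to the right of the winning mark. In both cases
$$v_i(E_s)\le 2/5.\tag{2}$$
We check (I2) and (I3) for three kinds of agent.

*Agent $i$ is still waiting.* By (2), each $E_s$ is worth at most $2/5$ to her. So is $L$, because the loop has stopped. Only the last cell $E_t\cup L$ can be heavy for her, and it is worth at most $4/5$.

*Agent $i=p_s$ with $s<t$.* Her own cell is worth exactly $2/5$, so it is not heavy. The other cells are worth $3/5$ in total. At most one of them is heavy, and none is worth more than $4/5$.

*Agent $i=p_t$.* By (2), only the last cell can be worth more than $2/5$ to her, and she owns it. ∎

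**Lemma 6.** An insertion preserves (I2) and (I3).

*Proof.* Let $F$ be the cell that is split, and fix an agent $i$. We first show that each part of $F$ is worth at most $4/5$ to $i$, and that at most one part is heavy for $i$.

If $v_i(F)\le 4/5$, this follows from additivity.

Suppose that $v_i(F)>4/5$. Then $F$ is her unique most valuable cell, so $f(i)=F$. By (I3) she owned $F$ when the insertion began, and by Lemma 4(a) she was not displaced. She is therefore the cutter in Step 3. The left part is worth exactly $2/5$ to her, so it is not heavy, and the right part is worth at most $3/5$.

A part of $F$ can be heavy only if $F$ was heavy. So the number of cells heavy for $i$ does not increase, which gives (I2).

For (I3), let $C$ be a cell of the new configuration with $v_i(C)>4/5$. By the above, $C$ is not a part of $F$, so it is an old cell that was not split. Before the insertion, $i$ owned $C$ and it was her favourite. By Lemma 4(a), she still owns it. ∎

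**Lemma 7.** If (I1) and (I2) hold before an insertion, then (I1) holds after it.

*Proof.* Every new cell is contained in an old cell. So an owner who keeps her cell remains content, and an owner who holds her whole favourite envies nobody. By Lemma 4(b), it remains to consider the two agents who split $F$.

If the cutter values $F$ above $4/5$, then both parts are worth at least $2/5$ to her, and she is content by (1).

Otherwise the cutter values the two parts equally. The chooser always takes a part that she weakly prefers. So in each remaining case we have an agent $i$ with $f(i)=F$ who receives a part $A$ with
$$v_i(A)\ge v_i(F)/2.$$
She does not envy the other part of $F$. Let $C$ be any cell outside $F$. Since $F$ was her favourite,
$$v_i(C)\le v_i(F)\le 2\,v_i(A).\tag{3}$$
If $C$ were heavy for $i$, then $F$ would have been heavy too, contradicting (I2) before the insertion. Hence $v_i(C)\le 2/5$, and (3) gives
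$$v_i(C)-v_i(A)\le v_i(C)/2\le 1/5.\tag{4}$$
By (3) and (4), agent $i$ is content. ∎

After $n-t$ insertions every agent owns a cell. By Lemmas 5–7, invariant (I1) holds at that point, and it is the inequality of Theorem 1.

**Queries and operations.** Phase 1 has at most $n$ rounds, each with $O(n)$ queries. Evaluating the initial cells for all agents takes at most $n^2$ queries. Each insertion needs one cut query and $O(n)$ evaluations of the two new cells. The total is $O(n^2)$.

For each agent, keep the cells in a balanced search tree ordered by her values. An insertion then takes $O(n\log n)$ operations, for a total of $O(n^2\log n)$.

**Bit complexity.** Suppose that the densities are rational and piecewise constant, and answer each cut query with the leftmost valid point. Write $G_i(x)=v_i([0,x])$. Every mark or cut $y$ solves
$$G_i(y)=G_i(\ell)+\tfrac25\qquad\text{or}\qquad G_i(y)=\tfrac12\bigl(G_i(\ell)+G_i(r)\bigr),$$
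where $\ell$ and $r$ are earlier cuts or endpoints of the cake. Thus $y=\alpha\ell+\beta r+\gamma$, where the rationals $\alpha,\beta,\gamma$ are determined by at most three linear pieces of $G_i$. Their bit lengths are polynomial in the input length.

Each new cut therefore multiplies a common denominator of the existing cuts by an integer of polynomial bit length. There are at most $n$ cuts, counting the one between $E_t$ and $L$, so all numbers have polynomial length. This proves Theorem 1. ∎

**Remark.** Both bounds are tight for this protocol, already for identical uniform valuations. For $n=2$ the pieces have lengths $0.4$ and $0.6$. For $n=5$ they have lengths $0.2,\ 0.2,\ 0.15,\ 0.15,\ 0.3$.

## 4. Graphical cakes: proof of Theorem 2

We use the model of Bei and Suksompong [3], as in [13]. The cake is a finite connected graph whose edges are divisible intervals, and queries are made on edge segments. A *share* is a connected finite union of closed edge segments. Two shares count as disjoint if they meet in finitely many points. A connected allocation partitions the cake into $n$ shares.

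The following lemma is a special case of the division lemma in [3, 13]. We include the proof.

**Lemma 8.** A share $H$ of value $w>0$ to an agent can be split in polynomial time into two shares, each worth at least $w/3$ to her. The split subdivides at most one segment.

*Proof.* View $H$ as a graph whose edges are its segments. Break each cycle by detaching one end of an edge from its vertex, until $H$ is a tree. Connected subsets of this tree are connected in the original share.

Root the tree. Let $u$ be a deepest vertex such that the edges below $u$ have total value at least $w/3$. A *branch* is an edge from $u$ to a child, together with everything below that child.

Suppose that some branch is worth at least $w/3$. The part below its child is worth less than $w/3$, so we can cut its top edge so that the part below the cut is worth exactly $w/3$. Select that part. If instead every branch is worth less than $w/3$, select branches one at a time until their total value lies in $[w/3,\,2w/3)$.

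In both cases the selected part and the remainder are connected, and each is worth at least $w/3$. ∎

*Proof of Theorem 2.* Give the whole cake to one agent and perform $n-1$ insertions, with shares as cells. In Step 3, the owner splits $F$ by Lemma 8 and the other agent chooses. The proof of Lemma 4 applies unchanged.

We maintain the invariant that every owner values every cell at most three times her own. Cells are only subdivided, so the invariant persists for an owner who keeps her cell. Every other owner receives at least a third of the value of her favourite, and no new cell is worth more to her than that favourite.

Each insertion subdivides at most one segment, so the total work is polynomial. ∎

## 5. Nash social welfare: proof of Theorem 3

We use a logarithmic configuration LP, as Feng and Li [5] do for indivisible goods, and round it through a fractional matching, in the spirit of Shmoys and Tardos [10]. The matching comes from cutting the cake into $n$ parts of equal mass under a measure defined by the LP solution. The count in (7) below is a fractional version of the count in [1, Theorem 5].

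Let $\mathrm{OPT}$ be the optimal Nash social welfare, let $(A_i^*)$ attain it, and put $\eta=1/(4n)$. We use one published fact: a Nash-optimal connected allocation has envy ratio at most $4$ [1, Theorem 5(ii)]. Summing over its pieces gives $v_i(A_i^*)\ge 1/(4n)$ for every $i$.

### Step 1: the linear program

Let each agent cut the cake into $32n^2$ intervals of equal value, and take all these points, including $0$ and $1$, as a grid. A *grid interval* has both endpoints on the grid. It is *elementary* if they are consecutive. Each elementary interval is worth at most $\eta/(8n)$ to every agent.

Introduce a variable $x_{iI}\ge0$ for each agent $i$ and each grid interval $I$ with $v_i(I)>0$. Consider the polynomial-size program
$$\begin{aligned}
\text{maximize}\quad &\Phi(x)=\sum_{i,I}x_{iI}\ln v_i(I)\\
\text{subject to}\quad &\sum_I x_{iI}=1 &&\text{for each agent } i,\\
&\sum_i\sum_{I\supseteq e}x_{iI}\le 1 &&\text{for each elementary interval } e.
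\end{aligned}$$

Shrinking $A_i^*$ to the largest grid interval inside it loses value at most $\eta/(4n)\le\eta\,v_i(A_i^*)$. The shrunken intervals form a feasible solution of value at least $n\ln\bigl((1-\eta)\mathrm{OPT}\bigr)$.

Replace each logarithm by a rational within $\eta/2$ of it, and solve the resulting program exactly. Every feasible solution has total weight $n$, so the replacement changes its objective value by at most $n\eta/2$. The solution $x$ that we obtain therefore satisfies
$$e^{\Phi(x)/n}\ \ge\ e^{-\eta}(1-\eta)\,\mathrm{OPT}\ \ge\ \Bigl(1-\frac1{2n}\Bigr)\mathrm{OPT}.\tag{5}$$

### Step 2: the partition

Define the measure
$$\mu(S)=\sum_{i,I}x_{iI}\,\frac{v_i(S\cap I)}{v_i(I)}.$$
It has total mass $n$ and a rational piecewise-constant density of polynomial description length. Cut the cake into intervals $C_1,\dots,C_n$ with $\mu(C_s)=1$ for every $s$. Put
$$p_{iIs}=\frac{v_i(C_s\cap I)}{v_i(I)},\qquad y_{is}=\sum_I x_{iI}\,p_{iIs}.$$
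Since $\sum_s p_{iIs}=1$, each row of $y$ sums to $1$. Column $s$ sums to $\mu(C_s)=1$. So $y$ is doubly stochastic. Moreover, $y_{is}>0$ implies $v_i(C_s)>0$. Terms of zero weight are omitted from the sums below.

### Step 3: the value of the fractional matching

Let $k_I$ be one plus the number of cuts of the partition $(C_s)$ in the interior of $I$. The probability vector $(p_{iIs})_s$ has at most $k_I$ nonzero entries, so its entropy is at most $\ln k_I$. Using $v_i(C_s)\ge p_{iIs}\,v_i(I)$, we get
$$\sum_{i,s}y_{is}\ln v_i(C_s)\ \ge\ \sum_{i,I}x_{iI}\sum_s p_{iIs}\bigl(\ln v_i(I)+\ln p_{iIs}\bigr)\ \ge\ \Phi(x)-\sum_{i,I}x_{iI}\ln k_I.\tag{6}$$

Fix one of the $n-1$ cuts. All grid intervals having this cut in their interior contain a common elementary interval, so their total weight is at most $1$. Hence
$$\sum_{i,I}x_{iI}\,k_I\ \le\ n+(n-1).\tag{7}$$
The weights $x_{iI}/n$ sum to $1$, so Jensen's inequality and (7) give
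$$\sum_{i,I}x_{iI}\ln k_I\ \le\ n\ln(2-1/n).\tag{8}$$

### Step 4: the assignment

By the Birkhoff–von Neumann theorem (see [9]), we can write $y$ in polynomial time as a convex combination of polynomially many permutation matrices supported on its positive entries. Among these, choose a permutation $\pi$ that maximizes $\prod_i v_i(C_{\pi(i)})$, and give $C_{\pi(i)}$ to agent $i$.

Then $\sum_i\ln v_i(C_{\pi(i)})$ is at least the left side of (6). By (5), (6) and (8),
$$\mathrm{NSW}\ \ge\ \frac{e^{\Phi(x)/n}}{2-1/n}\ \ge\ \frac{1-1/(2n)}{2-1/n}\,\mathrm{OPT}\ =\ \frac{\mathrm{OPT}}2.$$
This proves Theorem 3. ∎
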